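\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Sup}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\lang}[1]{\mathcal L(#1)}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fin}{\mathit{fin}}

\title[Reduction of nondeterministic automata by superposition]
{Reduction of nondeterministic automata by superposition,\\ with application to random automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present \emph{superposition}, a language-preserving technique to reduce the number of states of nondeterministic B\"uchi automata (NBA) and nondeterministic finite automata (NFA). It lets one state stand for many states with different languages, and its correctness rests on the geometry of high-dimensional spheres.

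We apply it to Tabakov--Vardi random automata, the standard benchmark for automata reduction. Experiments have suggested that these automata are nearly irreducible at low transition densities. We prove that, at \emph{every} density greater than $1$, a polynomial-time algorithm reduces them with high probability from $n$ states to $O(n^{1-\varepsilon})$ states, for a constant $\varepsilon>0$.

We also prove lower bounds for all densities between $1$ and an explicit critical value, which is $1.756\ldots$ for two letters. With probability bounded away from zero, every equivalent automaton has $\Omega(n)$ transitions and $\Omega(\sqrt{n\log n})$ states, and every quotient by a forward equivalence has $\Omega(n)$ states. In this range, the number of states can thus be reduced by a polynomial factor, but the number of transitions only by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

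Verification tools and decision procedures usually store regular and $\omega$-regular languages as nondeterministic finite automata (NFA) or nondeterministic B\"uchi automata (NBA). Complementation, determinization and inclusion testing can take time exponential in the number of states, so it pays to reduce this number first. Finding the minimum is PSPACE-complete \cite{JR93}, and it cannot be approximated within a factor $o(n)$ in polynomial time unless $\mathrm P=\mathrm{PSPACE}$ \cite{GS07}. Reduction algorithms are therefore judged by experiments. However, an experiment only compares one algorithm with another. It does not show how far either of them is from the minimum.

We study this distance for the most widely used benchmark. Our contribution has three parts: a new \emph{reduction technique}, a proof that it removes \emph{all but a polynomially small fraction} of the states of a random automaton, and \emph{lower bounds} that apply to every reduction method.

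\subsection{Automata reduction.}

The established polynomial-time techniques compare states w.r.t.\ a semantic preorder. They merge equivalent states \cite{EWS05}, and they remove or add transitions that are dominated by other transitions \cite{BG03,CM19}. Clemente and Mayr \cite{CM19} combine these operations with lookahead simulations in their algorithm Heavy-$k$.

They evaluate it on the random automata of Tabakov and Vardi \cite{TV05,TV07}, which have $n$ states and $\lfloor dn\rfloor$ transitions per letter. The parameter $d$ is the \emph{transition density}. Over two letters, the fraction of states kept by Heavy-$12$ falls with $n$ for $d=1.8$ and $d=2.0$. For $d=1.4$ and $d=1.6$ it stays constant, at about $77\%$ in the first case. They assert that at $d=1.4$ no method can reduce much. We show that, asymptotically, this assertion is true for transitions and false for states.

\subsection{Superposition.}

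Suppose that a state $p$ accepts every word that starts with $b$, and that a state $p'$ accepts every word that starts with $a$. Consider a new state with the $a$-transitions of $p$ and the $b$-transitions of $p'$. Everything it accepts is accepted by both $p$ and $p'$, and it covers the nontrivial part of both languages. It can thus do the work of both states, although neither has to simulate the other.

We iterate this idea for $t=\Theta(\log n)$ rounds, forming \emph{groups} whose members accept each other's futures. The difficulty is that a group falls apart as the input is read. An automaton that follows its members until they have all separated saves nothing. It has to move to a fresh group early, and it must still respect the members that it leaves behind, without remembering them. We achieve this by placing the futures of the members on a sphere in $\mathbb Z^t$. When the automaton leaves a group, it remembers one tangent hyperplane, which excludes all points of the sphere but one.

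The strict convexity of spheres was used in this way by Behrend \cite{Beh46}, and it underlies constructions of graphs with large induced matchings \cite{RS78,AMS12}. States whose languages lie in an intersection of languages of old states occur in exact minimization \cite{KW70}, where they are found by exhaustive search.

\subsection{Random automata.}

Fix an alphabet with $s\ge2$ letters. Our main result, Theorem~\ref{thm:main}, holds for NFA and NBA at every density $d>1$. For every $D\le n^{\varepsilon}$, it reduces a random automaton with high probability to
\[
O(n/D)\ \text{ states}\qquad\text{and}\qquad n\cdot D^{O(1)}\ \text{ transitions.}
\]
In particular, $O(n^{1-\varepsilon})$ states suffice, and any constant fraction of the states suffices with $O(n)$ transitions. The algorithm runs in polynomial time and preserves the language on all inputs.

Theorem~\ref{thm:lower} gives lower bounds for $1<d<d_c$, where $d_c>1$ is defined by $d_ce^{-d_c}=s^{-1}e^{-1/s}$. For two letters $d_c=1.756\ldots$, which lies between the two behaviors observed in \cite{CM19}. The results are summarized in Table~\ref{tab:summary}. The bound on transitions implies that any method whose output has bounded average out-degree keeps $\Omega(n)$ states. The output of Heavy-$12$ was measured to be of this kind \cite{CM19}.

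\begin{table}[h]
\begin{tabular}{l|c|c}
quantity & lower bound & upper bound\\ \hline
states of a quotient by a forward equivalence & $\Omega(n)$ & $n$\\
minimal number of transitions & $\Omega(n)$ & $O(n)$\\
minimal number of states & $\Omega(\sqrt{n\log n})$ & $O(n^{1-\varepsilon})$
\end{tabular}
\medskip
\caption{Random NFA and NBA with $1<d<d_c$. The lower bounds hold with probability bounded away from zero (Theorem~\ref{thm:lower}). The last upper bound holds with high probability, for all $d>1$ (Theorem~\ref{thm:main}).}
\label{tab:summary}
\end{table}

These results are asymptotic. We do not determine the optimal exponent, and the $\varepsilon$ in our proof is far too small to have an effect at the sizes used in experiments.

Earlier rigorous work on random automata concerns the size of \emph{deterministic} automata, starting from random deterministic \cite{BDS12,BK13}, almost deterministic \cite{CDKN25} or dense automata \cite{BC23}. We know of no previous nontrivial bound on the minimal nondeterministic automaton in the range of Table~\ref{tab:summary}.

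\subsection*{Outline of the paper.}

Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:super} defines superposition for arbitrary automata and proves it correct. Sec.~\ref{sec:random} describes the local structure of random automata, which is used for the reduction algorithm in Sec.~\ref{sec:algorithm} and for the lower bounds in Sec.~\ref{sec:lower}. Sec.~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

An \emph{automaton} $\A=(\Sigma,Q,I,F,\delta)$ has an alphabet $\Sigma$ with $s\ge2$ letters, states $Q$, initial states $I$, accepting states $F$ and transitions $\delta\subseteq Q\times\Sigma\times Q$. A \emph{trace} is a sequence of consecutive transitions, and its \emph{label} is the word that it reads. We write $\delta(q,w)$ for the set of states reached from $q$ by traces with label $w$.

In an NFA, the language $\lang q$ consists of the labels of the finite traces from $q$ to $F$. In an NBA, it consists of the labels of the infinite traces from $q$ that visit $F$ infinitely often. In both cases $\lang\A=\bigcup_{q\in I}\lang q$. All our statements hold for both readings. For a language $L$ let $w^{-1}L=\{v\mid wv\in L\}$. Then $w^{-1}\lang q=\bigcup_{p\in\delta(q,w)}\lang p$.

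A state is \emph{universal} if it accepts all words. A finite word $z$ is \emph{sure from $q$} if $q$ accepts all words with prefix $z$. This holds, in particular, if some prefix of $z$ leads from $q$ to a universal state.

Fix $d>1$ and $\alpha\in(0,1]$. A \emph{random automaton} has $n$ states, one fixed initial state, a uniformly random set of $\lceil\alpha n\rceil$ accepting states, and a uniformly random set of $\lfloor dn\rfloor$ transitions for each letter. These choices are independent. \emph{With high probability} (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$. All constants may depend on $s$, $d$ and $\alpha$.

\section{Superposition reduction technique}\label{sec:super}

In this section $\A$ is an arbitrary automaton. Fix $K\ge1$, let $Z$ be the set of words of length $1,\dots,K$, and let $N=|Z|$. We identify $Z$ with $\{1,\dots,N\}$, so that a sequence of such words is also an integer vector.

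\subsection{Step systems}

We first cut traces into short pieces, and record some words that are sure at the start of each piece.

\begin{definition}
A \emph{step system} assigns a length $j(q)\in\{1,\dots,K\}$ to every state $q$, and declares every trace of length $j(q)$ from $q$ to be either a \emph{step} or a \emph{shortcut}. Every step has a \emph{pattern} $B\subseteq Z$ that contains its label. We require the following.
\begin{enumerate}
\item[(S1)] The label of a shortcut is sure from its first state.
\item[(S2)] Every word in the pattern of a step, except possibly the label of the step, is sure from its first state.
\end{enumerate}
\end{definition}

Fix a step system and integers $m\ge2$ and $J\ge1$, and let $t=mJ$. Fix also an arbitrary \emph{key} $\nu(q)\in\{1,\dots,N\}^t$ for every state $q$.

A \emph{window} $\omega$ is a sequence of $t$ consecutive steps, the $i$-th of which leads from $q_{i-1}$ to $q_i$. Its \emph{code} $x(\omega)\in Z^t$ lists the labels of these steps. Its first $J$ steps form its \emph{first block}. For $1\le r\le m$ we define a linear form on $\mathbb Z^t$ by
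\[
\varphi^\omega_r(y)=\sum_{i=1}^{rJ}\nu(q_{rJ})_{t-rJ+i}\cdot y_i .
\]
In particular, $\varphi^\omega_m(y)=\langle\nu(q_t),y\rangle$.

\begin{definition}
The \emph{signature} of a window $\omega$ consists of
\begin{enumerate}
\item the patterns $B_1,\dots,B_t$ of its steps,
\item a \emph{flag}, which is set iff a transition of the first block enters $F$,
\item the key $\nu(q_{rJ})$ and the number $\varphi_r^\omega(x(\omega))$, for each $1\le r<m$, and
\item the \emph{center} $x(\omega)-\nu(q_t)$ and the number $\|\nu(q_t)\|^2$, where $\|\cdot\|$ is the Euclidean norm.
\end{enumerate}
A \emph{group} is a set of windows with the same signature and pairwise different codes.
\end{definition}

Item (4) puts the codes of a group on a sphere. Item (3) describes the remaining parts of the tangent hyperplanes of earlier groups.

We partition the windows into as few groups as possible, and write $[\omega]$ for the group of $\omega$. The number of groups with a given signature is the largest number of windows with that signature that share one code.

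\subsection{The superposed automaton}

For a state $p$, let $\mathit{Top}(p)$ be the set of labels of length at most $Kt$ of traces from $p$ that consist of some steps followed by a shortcut. By (S1) these words are sure from $p$. For an NFA let $\mathit{Fin}(p)$ be the set of words of length at most $Kt$ in $\lang p$. For an NBA let $\mathit{Fin}(p)=\emptyset$.

\begin{definition}
The states of the \emph{superposed automaton} $\Sup$ are the groups and three states $\iota$, $\top$ and $\fin$. The state $\top$ has a loop on every letter. The other transitions are labeled by nonempty words.
\begin{itemize}
\item \emph{Moves.} Take any $t+J$ consecutive steps. Let $\omega$ be the first $t$ of them and $\omega'$ the last $t$. There is a transition from $[\omega]$ to $[\omega']$ that reads the label of the first block of $\omega$.
\item \emph{Exits.} Take any window $\omega$, with label $v$ and last state $p$. There is a transition from $[\omega]$ that reads $vu$ and leads to $\top$ for each $u\in\mathit{Top}(p)$, and one that leads to $\fin$ for each $u\in\mathit{Fin}(p)$. Likewise, for each $p\in I$, the state $\iota$ has transitions to $\top$ and $\fin$ that read the nonempty words of $\mathit{Top}(p)$ and $\mathit{Fin}(p)$, respectively.
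\end{itemize}
The initial states are $\iota$ and the groups that contain a window starting in $I$. For an NBA, the accepting states are $\top$ and the groups whose flag is set. For an NFA, they are $\top$ and $\fin$, and also $\iota$ if $I\cap F\neq\emptyset$.
\end{definition}

\begin{lemma}\label{lem:size}
Suppose that there are $g$ groups and that $\A$ has $\tau$ traces of length at most $2Kt$. Then $\Sup$ can be turned into an ordinary automaton with at most $\sigma=g\,s^{KJ}+2s^{2Kt}+3$ states and $O(\sigma+\tau s^{Kt})$ transitions.
\end{lemma}

\begin{proof}
The moves that leave a group share a prefix tree of depth less than $KJ$, rooted at that group. It has at most $s^{KJ}$ states, and the last letter of a move leads from the tree to the target group. The exits share two trees of suffixes of length less than $2Kt$, which lead to $\top$ and $\fin$. The first letter of an exit leads into one of these trees. The new states are not accepting.

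Apart from the tree edges and the loops of $\top$, each move or exit contributes one transition. A trace can be cut into steps in at most one way. Hence there are at most $\tau$ moves and $O(\tau s^{Kt})$ exits.
\end{proof}

\subsection{Correctness}

A trace of $\Sup$ can enter a group on behalf of one window and leave it on behalf of another, and it can do so at every move. The following theorem shows that this never adds a word.

\begin{theorem}\label{thm:correct}
For every step system and every choice of keys, $\lang\Sup=\lang\A$.
\end{theorem}

\begin{proof}
We first show $\lang\A\subseteq\lang\Sup$. Cut an accepting trace of $\A$ into pieces, taking $j(q)$ transitions whenever the current state is $q$. If we obtain infinitely many steps and no shortcut, then $\Sup$ follows the trace by moves, and it sees infinitely many flags. Otherwise the trace starts with some number $h$ of steps, followed either by a shortcut or by fewer than $K$ transitions that end the trace in $F$. If $h<t$, then the word is accepted from $\iota$. If $h=t+kJ+h'$ with $0\le h'<J$, then it is accepted by $k$ moves and an exit.

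For the converse, the words accepted from $\iota$ are clearly in $\lang\A$. It remains to prove the following: \emph{if a group $G_0$ contains a window $\mu_0$ that starts in $q$, then every word $w$ accepted from $G_0$ is in $\lang q$.}

Consider an accepting trace on $w$ through groups $G_0,G_1,\dots$. It either makes infinitely many moves, or leaves some group $G_h$ by an exit. For the move from $G_k$, fix windows $\omega_k\in G_k$ and $\omega'_k\in G_{k+1}$ that generate it. For the exit, fix a window $\omega_h\in G_h$ that generates it.

Let $y_1,y_2,\ldots\in Z$ list the $J$ step labels read by each move, followed by the $t$ step labels of $\omega_h$ if there is an exit. The concatenation $y_1y_2\cdots$ is a prefix of $w$ or equals $w$. For each group $G_k$ on the trace, put
\[
Y_k=(y_{kJ+1},\dots,y_{kJ+t}).
\]
At the exit we have $Y_h=x(\omega_h)$. At a move, $Y_k$ and $x(\omega_k)$ agree in their first $J$ coordinates. We establish three claims.

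\smallskip
(a) \emph{For $1\le i\le t$, the word $y_{kJ+i}$ belongs to the $i$-th pattern of $G_k$.}

We use induction on $i$, for all $k$ at once. At the exit, or if $i\le J$, this word is the label of the $i$-th step of $\omega_k$. Otherwise the $i$-th pattern of $\omega_k$ is the $(i-J)$-th pattern of $\omega_k'\in G_{k+1}$, and the induction hypothesis applies.

\smallskip
(b) \emph{For $1\le r\le m$, we have $\varphi^{\omega_k}_r\bigl(Y_k-x(\omega_k)\bigr)=0$.}

We use induction on $r$, for all $k$ at once. The claim is clear at the exit and for $r=1$. Otherwise, the first $J$ coordinates of $Y_k-x(\omega_k)$ vanish. Shifting the remaining ones by $J$ gives
\[
\varphi^{\omega_k}_r\bigl(Y_k-x(\omega_k)\bigr)=\varphi^{\omega'_k}_{r-1}\bigl(Y_{k+1}-x(\omega'_k)\bigr).
\]
The windows $\omega_k'$ and $\omega_{k+1}$ have the same signature, and $1\le r-1<m$. By item (3) they have the same form $\varphi_{r-1}$, and this form has the same value on their codes. So the right-hand side equals $\varphi^{\omega_{k+1}}_{r-1}\bigl(Y_{k+1}-x(\omega_{k+1})\bigr)$, which is $0$ by induction.

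\smallskip
(c) \emph{If $\mu\in G_k$ and $x(\mu)=Y_k$, then $\mu=\omega_k$.}

Let $c$ be the center of $G_k$. The key of the last state of $\omega_k$ is $\nu=x(\omega_k)-c$. By (b) with $r=m$, it is orthogonal to $Y_k-x(\omega_k)$. By item (4), applied to $\mu$,
\[
\|\nu\|^2=\|Y_k-c\|^2=\|Y_k-x(\omega_k)\|^2+\|\nu\|^2 .
\]
Hence $x(\mu)=Y_k=x(\omega_k)$. Codes are distinct within a group, so $\mu=\omega_k$.

\smallskip
We now build a trace of $\A$ from $q$. Suppose that it has read $y_1\cdots y_{kJ}$ and has reached the first state of a window $\mu_k\in G_k$. This holds for $k=0$. There are two cases.
\begin{enumerate}
\item $x(\mu_k)\ne Y_k$. Let $i$ be the first coordinate where they differ, and follow the first $i-1$ steps of $\mu_k$. By (a), the word $y_{kJ+i}$ is in the pattern of the next step, and it is not the label of that step. By (S2) it is sure from the current state. Thus $w\in\lang q$.
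\item $x(\mu_k)=Y_k$. Then $\mu_k=\omega_k$ by (c). If $G_k$ is left by the exit, we follow all of $\omega_k$, and the definition of exits gives $w\in\lang q$. Otherwise we follow the first block of $\omega_k$ and continue with $\mu_{k+1}=\omega'_k$.
\end{enumerate}
If this never stops, then we obtain an infinite trace on $w$. It enters $F$ in the first block of $\omega_k$ whenever the flag of $G_k$ is set, so it is accepting.
\end{proof}

\section{The structure of random automata}\label{sec:random}

Let $\A$ be a random automaton. Put $\eta=(d-1)/2$ and $d_1=d-\eta>1$. We \emph{decorate} $\A$ with independent random choices. Each transition is \emph{red} with probability $\eta/d$ and \emph{blue} otherwise. Each state $q$ gets a uniformly random length $j(q)$ and a uniformly random key $\nu(q)$. The lemmas of this section hold for all values of $K$ and $t$.

\subsection{Neighborhoods}

The \emph{$\rho$-ball} of $q$ consists of $q$ and all transitions that leave states at distance less than $\rho$ from $q$, together with their targets. It is a \emph{tree} if none of these transitions enters $q$ and no two of them enter the same state.

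Let $\T$ be the following Galton--Watson tree. For each letter, each vertex has independent Poisson numbers of blue and red children, with means $d_1$ and $\eta$. Each vertex is accepting with probability $\alpha$, and has a random length and key. Let $\T_\rho$ be $\T$ up to depth $\rho$, and let $|T|$ be the number of vertices of a tree $T$.

\begin{lemma}\label{lem:local}
There is a constant $\varepsilon_0>0$ such that the following hold for $\rho\le\varepsilon_0\ln n$.
\begin{enumerate}
\item W.h.p., every $\rho$-ball has at most $n^{0.01}$ states, every state starts at most $n^{0.02}$ traces of length at most $\rho$, and at most $n^{0.1}$ states have a $\rho$-ball that is not a tree.
\item The $\rho$-ball of a fixed state can be coupled with $\T_\rho$ so that w.h.p.\ they are isomorphic.
\item Fix at most $n^{0.1}$ functions $\psi$ on decorated trees, with $0\le\psi(T)\le|T|$. W.h.p., for each of them, the sum of $\psi$ over all $\rho$-balls that are trees is at most $n\,\E\psi(\T_\rho)+n^{0.7}$.
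\end{enumerate}
\end{lemma}

\begin{proof}
We explore balls breadth-first, by exposing the \emph{rows} $\delta(p,a)$. Given the past, the size of a new row is hypergeometric, and the row is a uniformly random set of that size.

Except with probability $n^{-\omega(1)}$, a generation of $y$ states has at most $2sdy+\ln^2n$ outgoing transitions, by the Chernoff bound. For small $\varepsilon_0$, it follows that w.h.p.\ every ball has fewer than $n^{0.01}$ transitions. From now on we stop exploring a ball when it exceeds this size.

Suppose that $O(n^{0.02})$ states have been seen. Then the size of a new row is within total variation distance $O(n^{-0.98})$ of a Poisson variable with mean $d$. Each of its targets has been seen before with probability $O(n^{-0.98})$; we call this a \emph{collision}. A new state is accepting with probability $\alpha+O(n^{-0.98})$. Therefore the explorations from two distinct states can be coupled with those of two independent copies of $\T_\rho$, with failure probability $O(n^{-0.9})$. This gives (2).

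A ball contains a collision with probability $O(n^{-0.97})$, and two collisions with probability $O(n^{-1.94})$. So w.h.p.\ at most $n^{0.1}$ balls contain one collision, and none contains two. In a ball with at most one collision, a trace from the root is determined by its last state and the number of times it uses the colliding transition. This gives (1).

For (3), redefine $\psi$ as $0$ on non-trees and on trees with more than $n^{0.01}$ vertices. W.h.p.\ this does not change the sum $X$ in question, and it does not increase $\bar\psi=\E\psi(\T_\rho)$. By the coupling for two states,
\[
\E(X-n\bar\psi)^2\le n\cdot n^{0.02}+n^2\cdot O(n^{-0.9})\cdot n^{0.02}=O(n^{1.12}).
\]
Thus $X>n\bar\psi+n^{0.7}$ has probability $O(n^{-0.28})$, and a union bound applies.
\end{proof}

\subsection{Certifying universal states}

Let $R=\lceil\sqrt{\ln n}\,\rceil$ and $\lambda=(1+d_1)/2$, so that $1<\lambda<d_1$. A vertex of a tree is \emph{good} if, for every word $w$ with $0\le|w|\le R$, it reaches at least $\lambda^{|w|}$ accepting vertices by blue traces with label $w$. A state is \emph{good} if its $R$-ball is a tree with a good root. Let $\theta_n$ be the probability that the root of $\T$ is good.

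\begin{lemma}\label{lem:good}
There is a constant $\theta>0$ with $\theta_n\ge\theta$ for all $n$. Moreover, w.h.p.,
\begin{equation}\label{eq:closed}
\text{$\delta(u,w)$ contains a good state, for every good state $u$ and every $w\in\Sigma^R$.}
\end{equation}
In any automaton that satisfies \eqref{eq:closed}, all good states are universal.
\end{lemma}

\begin{proof}
Let $k\ge2/\alpha$ be a large constant. With positive probability, the root of $\T$ is accepting and has at least $k\lambda$ accepting blue children for each letter.

Suppose that the blue traces with label $w$ reach $y\ge k\lambda^{|w|}$ vertices. The numbers of vertices and of accepting vertices reached with label $wa$ are Poisson with means $d_1y$ and $\alpha d_1y$. They are at least $\lambda y$ and $\alpha\lambda y/2\ge\lambda^{|w|+1}$, except with probability $2e^{-cy}$ for a constant $c>0$. For large $k$, the sum $\sum_{i\ge1}2s^{i+1}e^{-ck\lambda^i}$ is at most $1/2$. This proves the first claim.

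Now fix $u$ and $w$, and expose the $R$-ball of $u$. By Lemma~\ref{lem:local} we only need to consider balls with at most $n^{0.01}$ states. If $u$ is good, then $\delta(u,w)$ contains $\lceil\ln^2n\rceil\le\lambda^R$ accepting states whose rows are unexposed. Explore their $R$-balls one after another. Abandon an attempt at its first collision, or when it exceeds $n^{0.01}$ states. The rows of the later candidates then stay unexposed.

By the estimates in the proof of Lemma~\ref{lem:local}, each attempt finds a good state with conditional probability at least $\theta-o(1)$. All attempts fail with probability $n^{-\omega(1)}$. A union bound over the $ns^R$ pairs $(u,w)$ proves \eqref{eq:closed}.

Finally, a good state is accepting, and it reaches an accepting state on every word of length at most $R$. Under \eqref{eq:closed} it also reaches a good state on every word of length $R$. So it accepts every word, both as an NFA and as an NBA.
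\end{proof}

For NBA, condition \eqref{eq:closed} is a winning strategy in the lookahead simulation game of \cite{CM19} against the one-state universal automaton. It can be checked in polynomial time, since $s^R=n^{o(1)}$.

\section{The Automata Reduction Algorithm}\label{sec:algorithm}

To obtain few groups, we need patterns that reveal little about the label of a step. The idea is to hide the label among the words that lead to universal states. Choose constants $K$ and $m\ge2$ such that
\[
\kappa:=\frac{d}{\eta\theta K}\le\frac1{16}\qquad\text{and}\qquad m\ge K\log_2s .
\]

\subsection{Choosing the steps}

A \emph{mark} of a tree $T$ is a good vertex at depth $1,\dots,K$ that is entered by a red edge. A mark is \emph{first} if none of its proper ancestors is a mark. Let $W(T)\subseteq Z$ be the set of labels of the traces from the root to the first marks. It depends only on $T$ up to depth $K+R$.

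Let $x$ be a vertex that is reached from the root with label $z\in Z$. Let $T-x$ be $T$ without $x$ and its descendants. We call $x$ \emph{live} if no proper ancestor of $x$ is a mark of $T-x$, and $z\notin W(T-x)$. In this case the \emph{pattern} of $x$ is $W(T-x)\cup\{z\}$.

We classify the traces of length $j(q)$ from a state $q$ as follows.
\begin{itemize}
\item If the $(K+R)$-ball of $q$ is a tree, then the trace to a live vertex is a step, with the pattern of that vertex. The other traces are shortcuts.
\item Otherwise every such trace is a step, and its pattern contains only its label.
\end{itemize}

\begin{lemma}\label{lem:system}
If \eqref{eq:closed} holds, then this is a step system.
\end{lemma}

\begin{proof}
Let the ball $T$ of $q$ be a tree. A vertex that is good in $T-x$ is also good in $T$. So every mark of $T-x$ is a good state, and hence universal. Therefore all words in $W(T-x)$ are sure from $q$, which gives (S2). If $x$ is not live, then a prefix of its label is in $W(T-x)$, which gives (S1).
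\end{proof}

Let $\pi(B)=\Prob(W(\T)=B)$. The next lemma is the source of the saving: its bound does not depend on $z$, and the factor in front of $\pi(B)$ does not depend on $K$.

\begin{lemma}\label{lem:live}
Let $z\in B\subseteq Z$. The expected number of live vertices of $\T$ with label $z$ and pattern $B$ is at most $\frac{d}{\eta\theta}\,\pi(B)$.
\end{lemma}

\begin{proof}
Write $z=z'a$. For a vertex $y$ of a tree $T$ with label $z'$, let $\chi(T,y)=1$ if neither $y$ nor any of its ancestors is a mark of $T$, and $W(T)=B\setminus\{z\}$. Let $\chi(T,y)=0$ otherwise.

The $a$-children of a vertex, with their colors and subtrees, form a Poisson process. We use the Mecke equation \cite[Theorem~4.1]{LP17}. It says that the expected sum over the points $x$ of a Poisson process, of a function of $x$ and the other points, equals the integral over $x$, against the intensity, of the expectation for the process itself. Thus, for any class of children that is defined by color and subtree and has intensity $\gamma$,
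\begin{equation}\label{eq:mecke}
\E\sum_y\ \sum_{\substack{x\text{ an $a$-child of }y\\ \text{in the class}}}\chi(\T-x,y)\;=\;\gamma\cdot\E\sum_y\chi(\T,y).
\end{equation}
For the class of all children, $\gamma=d$, and the left-hand side is the expectation that we want to bound.

For the class of good red children, $\gamma=\eta\theta_n$. Suppose that such a child $x$ has $\chi(\T-x,y)=1$. Goodness depends only on blue traces, so the marks outside the subtree of $x$ are the same in $\T$ and in $\T-x$. Hence $x$ is a first mark of $\T$, it is the only first mark with label $z$, and $W(\T)=B$. So the double sum is at most $1$, and it vanishes unless $W(\T)=B$. The left-hand side of \eqref{eq:mecke} is therefore at most $\pi(B)$. Comparing the two instances proves the lemma.
\end{proof}

\subsection{The algorithm and its analysis}

The input is an automaton $\A$ with $n$ states and a number $D\ge1$. Let $t=mJ$ be the least positive multiple of $m$ with $2^t\ge D$, and let $\rho=2Kt+K+R$.
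\begin{enumerate}
\item Decorate $\A$ at random.
\item Check \eqref{eq:closed}, and check that every state starts at most $n^{0.02}$ traces of length at most $\rho$. If a check fails, return $\A$.
\item Compute the step system above and return the superposed automaton, implemented as in Lemma~\ref{lem:size}.
\end{enumerate}

\begin{theorem}\label{thm:main}
For all $s\ge2$, $d>1$ and $\alpha\in(0,1]$ there are constants $\varepsilon,C>0$ such that the following holds for NFA and for NBA, and for every $D=D(n)$ with $1\le D\le n^\varepsilon$. The algorithm runs in polynomial time and always returns an automaton equivalent to its input. On a random automaton, w.h.p.\ the result has $O(n/D)$ states and $O(nD^C)$ transitions.

In particular, a random automaton is w.h.p.\ equivalent to one with $O(n^{1-\varepsilon})$ states.
\end{theorem}

\begin{proof}
Equivalence follows from Lemma~\ref{lem:system} and Theorem~\ref{thm:correct}. The time is polynomial because $t=O(\log n)$ and step (2) bounds the number of traces.

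We have $2^t\le2^mn^\varepsilon$. Choose $\varepsilon$ so small that $\rho\le\varepsilon_0\ln n$, and that each of the finitely many factors $2^{O(t)}$ below is at most $n^{0.1}$ for large $n$. By Lemmas~\ref{lem:local} and~\ref{lem:good}, w.h.p.\ both checks succeed. Call a window \emph{regular} if the $\rho$-ball of its first state is a tree. W.h.p.\ at most $n^{0.12}$ windows are not regular.

The \emph{profile} of a window consists of its patterns $B_1,\dots,B_t$, its step labels $z_1,\dots,z_t$, and the $m$ keys $\nu(q_J),\nu(q_{2J}),\dots,\nu(q_t)$. There are $2^{O(t)}$ profiles. Fix one, and let $\psi(T)$ be the number of windows with this profile that start at the root of a tree $T$. Clearly $\psi(T)\le|T|$.

Consider the first step in $\T$. The event $j(q_0)=|z_1|$ has probability $1/K$ and is independent of everything else. By Lemma~\ref{lem:live}, the expected number of first steps with label $z_1$ and pattern $B_1$ is therefore at most $\kappa\,\pi(B_1)$. Whether the trace to a vertex $x$ is such a step does not depend on the subtree of $x$, and the later steps depend only on that subtree. By the Mecke equation this subtree is an independent copy of $\T$, so the bounds for the $t$ steps multiply. The keys belong to $m$ distinct vertices and do not affect the steps. Altogether,
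\[
\E\psi(\T_\rho)\le\kappa^t\,N^{-tm}\prod_{i=1}^t\pi(B_i).
\]
By Lemma~\ref{lem:local}(3), w.h.p.\ the number of regular windows with any given profile is at most
\begin{equation}\label{eq:profile}
n\,\kappa^tN^{-tm}\prod_{i=1}^t\pi(B_i)+n^{0.7}.
\end{equation}

A signature and a code together determine the profile, since the last key is the code minus the center. Hence the regular windows with a given signature fit into a number of groups bounded by \eqref{eq:profile}.

We count the signatures with given patterns. There are two values of the flag, $N^{t(m-1)}$ choices of keys, and at most $(2N)^t$ centers. Each of the $m$ numbers in items (3) and (4) lies between $1$ and $tN^2$. So there are at most $2^{t+1}N^{tm}(tN^2)^m$ such signatures. We sum over all patterns, use $\sum_B\pi(B)=1$, and allow one extra group for each window that is not regular. The number of groups is then
\[
g\;\le\;2n\,(2\kappa)^t(tN^2)^m+2^{O(t)}n^{0.7}\;=\;O\bigl(n\,8^{-t}t^m\bigr)+2^{O(t)}n^{0.7}.
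\]
By the choice of $m$ we have $s^{KJ}\le2^t$. Lemma~\ref{lem:size} thus bounds the number of states by
\[
O\bigl(n\,4^{-t}t^m\bigr)+2^{O(t)}n^{0.7}=O(n2^{-t})=O(n/D).
\]

Finally, apply Lemma~\ref{lem:local} to the function that counts the vertices of depth at most $2Kt$. It shows that w.h.p.\ $\A$ has $n2^{O(t)}$ traces of length at most $2Kt$. By Lemma~\ref{lem:size} the result has $n2^{O(t)}=O(nD^C)$ transitions.
\end{proof}

\begin{remark}
The random lengths $j(q)$ are essential. A pattern offers places for a label at all $K$ depths, while each state uses only one depth. This gains a factor $K$ per step, which outweighs the constant factors lost in Lemma~\ref{lem:live} and to the spheres.
\end{remark}

\section{Limits of reduction}\label{sec:lower}

Let $f(x)=e^{-d(1-x)}$, and let $f_i$ be its $i$-th iterate. The number of vertices of $\T$ with a fixed label of length $i$ has generating function $f_i$. For $x\in[0,1)$, the iterates $f_i(x)$ converge to the unique fixed point $\xi\in(0,1)$ of $f$. Put $d_*=f'(\xi)=d\xi$. Then $d_*<1$ and $d_*e^{-d_*}=de^{-d}$, so
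\[
sd_*>1\iff d<d_c .
\]

\subsection{Open words}

A word $w$ is \emph{open} for a state $q$ if $\delta(q,w)$ is nonempty and contains no good state. Under \eqref{eq:closed}, $w$ is open for $q$ whenever $w^{-1}\lang q$ is neither empty nor the set of all words.

\begin{lemma}\label{lem:open}
For every $\mu>d_*$, a word $w$ is open for the root of $\T$ with probability $O(\mu^{|w|})$. Moreover, there are a constant $\gamma>0$ and a length $\ell=\Theta(\log n)$ such that, w.h.p., every word of length $\ell$ is open for at most $n^{1-\gamma}$ states.
\end{lemma}

\begin{proof}
The vertices at depth $i=|w|$ are good independently. So the probability is at most $f_i(1-\theta)-f_i(0)$. Both terms converge to $\xi$, and $f'(\xi)<\mu$, so the first claim follows from the mean value theorem.

Now take $\mu<1$ and $\ell=\lfloor\varepsilon_1\ln n\rfloor$, where $\varepsilon_1>0$ is so small that $s^\ell\le n^{0.1}$ and $\ell+R\le\varepsilon_0\ln n$. By Lemma~\ref{lem:local}, w.h.p.\ every word of length $\ell$ is open for $O(n\mu^\ell+n^{0.7})$ states.
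\end{proof}

\begin{remark}\label{rem:collapse}
No growing lower bound is possible for $d>d_c$. In that case choose $d_*<\mu<1/s$. For fixed $i$, Lemmas~\ref{lem:local}(2) and~\ref{lem:open} show that some word of length $i$ is open for the initial state with probability only $O((s\mu)^i)+o(1)$. If there is no such word and \eqref{eq:closed} holds, then $\lang\A$ is recognized by a tree of depth $i$ with a universal sink.
\end{remark}

\subsection{Lower bounds}

For $d<d_c$ we show that the language determines the targets of linearly many transitions up to $n^{1-\gamma}$ candidates each. It therefore carries $\Omega(n\log n)$ bits of information. We find these transitions by a depth-first search, in the manner of Krivelevich and Sudakov \cite{KS13}.

\begin{theorem}\label{thm:lower}
Let $1<d<d_c$. There is a constant $c>0$ such that w.h.p.\ at least $cn$ states $q$ of a random NFA or NBA have the following properties.
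\begin{enumerate}
\item Every automaton for $\lang q$ has at least $cn$ transitions.
\item Every automaton for $\lang q$ has at least $c\sqrt{n\ln n}$ states.
\item The states reachable from $q$ have at least $cn$ different languages.
\end{enumerate}
In particular, the initial state has these properties with probability at least $c-o(1)$.
\end{theorem}

\begin{proof}
The last sentence follows from the rest by symmetry.

In the first three parts of the proof, we let each possible transition be present independently with probability $d/n$, and each state be accepting independently with probability $\alpha$. The events established there fail with probability $e^{-\Omega(n)}$. The random automaton is obtained by conditioning on the numbers of transitions and accepting states, which is an event of probability $n^{-O(1)}$. So these events also hold w.h.p.\ for the random automaton.

\smallskip
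\emph{The search.}
A fixed word of length $k$ leads to exactly one vertex of $\T$ with probability $f_k'(0)=\prod_{i<k}f'(f_i(0))$. The $k$-th root of this number tends to $d_*$. Since $sd_*>1$, we can fix $k$ such that the expected number of such words is at least $4$. Fix $b$ such that this expectation is still at least $3$ when trees $\T_k$ with more than $b$ edges count as $0$.

We keep a stack of states. In each round we pop a state $p$, or take an unseen state $p$ if the stack is empty, and explore its $k$-ball. We abandon the round as soon as a transition enters a state that has been seen before, or more than $b$ transitions have been found. If the round is completed, we push all states $x$ with $\delta(p,z)=\{x\}$ for some $z\in\Sigma^k$, and call $p$ their \emph{parent}. The rows of the states on the stack are always unexposed.

While at most $\zeta n$ states have been seen, each tree with at most $b$ edges occurs in a round with at least $1-O(b\zeta)-o(1)$ times its probability in $\T_k$. For a small constant $\zeta>0$, a round thus pushes at least $2$ states in conditional expectation, and it never pushes more than $b$. We run $S=\lfloor\zeta n/(b+2)\rfloor$ rounds. By Azuma's inequality, the final stack has at least $S/2$ states, except with probability $e^{-\Omega(n)}$.

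The parents of the states on the stack lie on one chain $p_0,p_1,\dots$, in which each state is the parent of the next. Let $h=\lfloor S/(12b)\rfloor$. Let $P$ be the set of states on the stack whose parent is $p_j$ for some $j\ge3h$. Then $|P|\ge S/2-3hb\ge S/4$. Put $H=\{p_h,\dots,p_{2h-1}\}$.

For $i<h$ and $x\in H\cup P$, the search provides a word $u_{i,x}$ with $\delta(p_i,u_{i,x})=\{x\}$. It is a concatenation of words of length $k$, each of which leads from one state to a single state.

\smallskip
\emph{The unexposed rows.}
Fix a letter $a$. The rows and the accepting status of the states in $P$ are independent of the search and of each other. Hence, for a constant $\beta>0$, the following hold except with probability $e^{-\Omega(n)}$.
\begin{enumerate}
\item[(i)] Some state of $P$ has no outgoing transition.
\item[(ii)] Some accepting state of $P$ has a transition into $H$.
\item[(iii)] At least $\beta n$ states of $P$ have exactly one $a$-successor, and this successor is in $H$.
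\end{enumerate}

\smallskip
\emph{Predictors.}
A \emph{predictor} assigns to each $p\in P$ a set $\Phi(p)$ of at most $n^{1-\gamma}$ states, with $\gamma$ from Lemma~\ref{lem:open}. It \emph{succeeds} if at least $\beta n$ states $p$ have an $a$-transition into $\Phi(p)$. Given the search, a fixed predictor succeeds with probability at most $2^n(dn^{-\gamma})^{\beta n}$. Therefore, in any family of at most $n^{\beta\gamma n/2}$ predictors that depends only on the search, none succeeds, except with probability $e^{-\Omega(n)}$.

For $i<h$ and a language $L$, define
\[
\Phi_{i,L}(p)=\{x\in H\mid u_{i,x}^{-1}L=(u_{i,p}\,a)^{-1}L\},
\]
replacing this set by $\emptyset$ if it has more than $n^{1-\gamma}$ elements. Our family contains $\Phi_{i,L}$ for all $i<h$ and all languages $L$ of automata with at most $cn$ transitions or at most $c\sqrt{n\ln n}$ states. Up to isomorphism and isolated states, there are $n^{O(cn)}$ such automata, for large $n$.

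The family also contains a predictor for every $i<h$ and every partial transition table with at most $cn$ rows, a distinguished row, and columns indexed by $\Sigma^k\cup\{a\}$. It is defined like $\Phi_{i,L}$, except that we compare the rows to which $u_{i,x}$ and $u_{i,p}\,a$ lead from the distinguished row, read piece by piece. There are $n^{O(cn)}$ such tables. For small $c$, the whole family has at most $n^{\beta\gamma n/2}$ members.

\smallskip
\emph{Conclusion.}
We return to the random automaton. W.h.p.\ the events above hold, together with \eqref{eq:closed} and the conclusion of Lemma~\ref{lem:open}.

Let $x\in H$, and let $w$ consist of the first $\ell$ letters read along the chain from $x$. For large $n$, this word ends before $p_{3h}$. So for every $p\in P$ there is a word $v$ with $v^{-1}(w^{-1}\lang x)=\lang p$. By (i), one of these states is not universal. By (ii), one of them is accepting and lies on a cycle, so its language is nonempty. Hence $w^{-1}\lang x$ is neither empty nor the set of all words. It follows that $w$ is open for every state with language $\lang x$. There are thus at most $n^{1-\gamma}$ such states.

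Let $i<h$ and $L=\lang{p_i}$. If $p\in P$ has $\delta(p,a)=\{x\}$ with $x\in H$, then
\[
\Phi_{i,L}(p)=\{x'\in H\mid\lang{x'}=\lang x\}\ni x .
\]
By (iii), $\Phi_{i,L}$ succeeds, so it is not in our family. This proves (1) and (2) for $q=p_i$.

Suppose that (3) fails for $p_i$. Form a table whose rows are the languages of the states reachable from $p_i$, with $L$ as the distinguished row. Its entry for $L'$ and $z$ is $z^{-1}L'$, whenever this is a row. The predictor of this table agrees with $\Phi_{i,L}$ on all states in (iii). It succeeds, which is a contradiction. So all $h=\Omega(n)$ states $p_0,\dots,p_{h-1}$ have the three properties.
\end{proof}

Forward simulation equivalences, their lookahead and multipebble variants, and forward trace equivalences only merge states with equal languages. By property (3), their quotients keep $\Omega(n)$ states. The probability in the last sentence of the theorem cannot tend to $1$, because the initial state has no transitions with probability $e^{-sd}+o(1)$.

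\section{Conclusion and Future Work}\label{sec:conclusion}

Superposition reduces random NFA and NBA by a polynomial factor at every transition density above $1$. Below the critical density, no forward quotient and no method with sparse output can do so. The stable reduction ratios seen in experiments therefore do not reflect the minimal number of states.

The main open problem is the true exponent of this minimal number for $1<d<d_c$. We have shown that it is at least $1/2$ and strictly less than $1$. Densities $d\le1$ are not covered by our results, and for $d=d_c$ we only have the upper bound.

Theorem~\ref{thm:correct} applies to all automata, but our count of the groups needs independent, tree-like neighborhoods. It would be interesting to know whether every automaton of bounded degree becomes reducible once a small random fraction of its states is made universal. Finally, one could look for heuristic choices of patterns and groups that make superposition useful on automata of practical size.

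\end{document}
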